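\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\sH{\mathsf H}
\def\gM{\mathfrak M}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\fine{\hfill$\blacksquare$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{Heavy tails and the moment problem for the stress-energy tensor in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drago and Moretti asked whether the smeared stress-energy tensor can have an indeterminate moment problem. Computations for free fields also suggest that large vacuum fluctuations of the energy density are far more likely than a Boltzmann factor would allow. We derive both phenomena from locality and positivity of the energy, for free and interacting theories in any dimension. Let $A$ be a local observable that generates the time evolution in some smaller region, such as the energy in a box. We prove that its distribution $\mu$, in the vacuum, in states of bounded energy and in thermal states, obeys
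$\int_1^\infty\lambda^{-2}\log\mu([\lambda,\infty))\,d\lambda>-\infty$.
Thus it has no exponential moment, and Carleman's condition always fails. For the energy difference between two boxes, however smooth their walls, we prove that the vacuum moment problem is indeterminate. Under linear energy bounds the failure of Carleman's condition is the sharp restriction on the growth of the moments. In the usual models the energy of a single box can be either determinate or indeterminate, depending on the smearing function.
\end{abstract}

\tableofcontents

\section{Introduction}

A state $\omega$ on a $*$-algebra assigns to a Hermitian element $a$ the numbers $\omega(a^n)$. To predict the outcomes of a measurement of $a$ one needs a probability measure with these moments, and there may be many. Drago and Moretti \cite{DM} studied this ambiguity and its relation with the selfadjointness of $a$ in the GNS representation. They showed that it occurs for the cube of a smeared free field. They left open whether it occurs for Wick powers and, in particular, for the stress-energy tensor.

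The fluctuations of the stress-energy tensor have a literature of their own. In two-dimensional conformal theories their distribution can be computed \cite{FFR10,FH19}. For free fields in four dimensions, Fewster, Ford and Roman \cite{FFR12} computed many vacuum moments of a time average of the energy density. They found a growth too fast for the usual uniqueness criteria, and inferred a tail decaying like a stretched exponential. Similar tails were obtained for compactly supported smearing functions, from asymptotic estimates of the moments \cite{FF15,FF20} and numerically \cite{SFF}. Such tails mean that large vacuum fluctuations eventually outweigh thermal ones. All these works rest on Wick's theorem or on the Virasoro algebra. Moreover, the failure of a sufficient criterion for uniqueness does not prove non-uniqueness. To our knowledge, neither heavy tails nor indeterminacy has been established in a model-independent way.

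The goal of this work is to establish both. We use only the defining property of an energy density: when integrated over a box, it generates the time evolution inside the box. We call any local selfadjoint operator with this property a \emph{local Hamiltonian}.

Our first result (Theorem \ref{thm:tail}) is that the distribution $\mu$ of a local Hamiltonian satisfies
\begin{equation}\label{eq:tail}
\int_1^\infty\frac{\log\mu([\lambda,\infty))}{\lambda^2}\,d\lambda>-\infty
\end{equation}
in the vacuum, in all vector states analytic for the total energy, and in thermal states. So the upper tail decays more slowly than every exponential. As a consequence, in any theory and for almost every test function, the vacuum is not an analytic vector of the smeared energy density. This is the property on which the classical selfadjointness theorem of Borchers and Zimmermann \cite{BZ} is based.

Our second result (Theorem \ref{thm:indet}) answers the question of \cite{DM} on the stress-energy tensor. If a test function has two plateaus of opposite signs, as for the energy difference between two boxes, then the moment problem of the smeared energy density is indeterminate in the vacuum and in every state of bounded energy. Such test functions are dense. No selfadjointness is assumed.

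Our third result (Theorems \ref{thm:sharp} and \ref{thm:box}) concerns theories with linear energy bounds. There the restriction which \eqref{eq:tail} imposes on the moments is optimal, and there are also \emph{nonnegative} test functions with an indeterminate moment problem. When a quantum energy inequality holds, other nonnegative test functions give a determinate one.

The mechanism is simple. A local Hamiltonian and the true Hamiltonian move a local observable in the same way for a short time, but not for all times. The difference of the two motions is therefore a nonzero function that vanishes on an interval, and the Fourier transform of such a function cannot decay quickly on either half-line. By positivity of the energy, on one half-line it can only come from the spectrum of the local Hamiltonian. Playing vanishing on an interval against positivity of the energy is the idea behind the Reeh--Schlieder theorem and much of the work of Borchers. The harmonic analysis we need consists of Levinson's gap theorem, a division argument of the kind used by de Branges \cite{dB}, and Poltoratski's solution of the type problem \cite{Pol}.

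\paragraph{Structure of this work.}
Section \ref{sec:setting} fixes the hypotheses and gives examples. Section \ref{sec:tails} proves the bound on the tails. Section \ref{sec:type} recalls the exponential type of a measure and proves a gluing lemma. Section \ref{sec:indet} contains the theorem on indeterminacy, and Section \ref{sec:linear} the results under linear energy bounds. Section \ref{sec:concl} summarizes the work and lists what remains open. Two technical proofs are in the Appendix.

\paragraph{Notation and conventions.}
Scalar products $\langle\cdot|\cdot\rangle$ are antilinear in the left entry, and $B^\dagger$ is the adjoint of $B$. Points of Minkowski space $\bR^d$, $d\ge2$, are written $(t,\mathbf x)$, and $J(K)$ is the union of the causal future and past of a set $K$. Double cones are open. The \textbf{spectrum} of a bounded function $F(t)$ is the support of the distribution $\sigma$ with $F(t)=\int e^{it\lambda}d\sigma(\lambda)$. The spectrum of a product lies in the closure of the sum of the spectra, and the same holds for scalar products of vector-valued functions. We put $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. The letter $C$ denotes constants that may change from line to line.

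\section{Local energies and their statistics}\label{sec:setting}

\subsection{Local algebras and stable states}

Throughout we fix a vacuum sector in the sense of Haag and Kastler \cite{Haag}. Each double cone $O$ carries a von Neumann algebra $\gM(O)$ on a Hilbert space $\sH$ with $\dim\sH>1$. These algebras increase with $O$ and commute at spacelike separation. The translations act covariantly through a strongly continuous unitary representation with spectrum in the closed forward cone. We write $H\ge0$ for the Hamiltonian and $\alpha_t(B)=e^{itH}Be^{-itH}$. The kernel of $H$ is spanned by a unit vector $\Omega$, which is cyclic for every $\gM(O)$.

An operator $B$ is \textbf{local} if it belongs to some $\gM(O)$, and \textbf{smooth} if $t\mapsto\alpha_t(B)$ is $C^\infty$ in norm. Smooth operators preserve $\cD:=\bigcap_nD(H^n)$. A unit vector has \textbf{bounded energy} if its spectral measure with respect to $H$ has compact support.

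\begin{definition}
A state $\omega$ on the $*$-algebra of local operators, with GNS representation $\pi_\omega$ and cyclic vector $\psi_\omega$, is \textbf{stable} if
\begin{itemize}
\item[(i)] it is normal and faithful on every $\gM(O)$;
\item[(ii)] for every local $B$ there is $\beta>0$ such that $t\mapsto\pi_\omega(\alpha_t(B))\psi_\omega$ extends to a bounded continuous function on the strip $0\le\im t\le\beta$, holomorphic in its interior.\fine
\end{itemize}
\end{definition}

\begin{example}
{\bf (1)} Every unit vector in $D(e^{\beta H})$, $\beta>0$, defines a stable state. Property (ii) follows from $H\geq0$, and faithfulness is the Reeh--Schlieder theorem for analytic vectors \cite{Bor}. This covers the vacuum and all vectors of bounded energy.

{\bf (2)} Every locally normal and locally faithful KMS state is stable. Here (ii) holds with $\beta$ equal to half the inverse temperature.\fine
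\end{example}

\subsection{Local Hamiltonians and energy densities}

\begin{definition}\label{def:locham}
A \textbf{local Hamiltonian} is a selfadjoint operator $A$, affiliated with some $\gM(O)$, for which there are a double cone $O_0$ and a number $a>0$ such that
\begin{equation}\label{eq:locham}
\gamma_t(B):=e^{itA}Be^{-itA}=\alpha_t(B)\qquad\text{for all }B\in\gM(O_0),\ |t|<a .
\end{equation}
Its \textbf{distribution} in a stable state $\omega$ is the probability measure obtained by evaluating $\omega$ on the spectral projections of $A$.\fine
\end{definition}

Local Hamiltonians exist in every theory with the split property \cite{BDL}. We are mainly interested in those which come from an energy density.

\begin{definition}
A real $f\in C_c^\infty(\bR^d)$ has a \textbf{plateau of height $h$} over the double cone $O_0$ if $f(t,\mathbf x)=f_0(t)$ on a neighbourhood of $J(\overline{O_0})$, where $f_0\in C_c^\infty(\bR)$ and $\int f_0\,dt=h$.

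A \textbf{box function} is a product $f_0(t)\chi(\mathbf x)$ of nonnegative test functions, where $\int f_0\,dt=1$, $\supp f_0\subset(-\tau,\tau)$, and $\chi=1$ on a ball of radius larger than $\tau$. It has a plateau of height $1$ over a small double cone.\fine
\end{definition}

\begin{definition}\label{def:T}
An \textbf{energy density} is a linear map $f\mapsto T(f)$ from $C_c^\infty(\bR^d)$ to operators $\cD\to\cD$ with the following properties.
\begin{itemize}
\item[(T1)] $T(f)$ is symmetric for real $f$, and $[H,T(f)]=T(i\partial_tf)$.
\item[(T2)] If $f$ is real and $\supp f\subset O$, then $\overline{T(f)}$ is affiliated with $\gM(O)$.
\item[(T3)] If $f$ has a plateau of height $h$ over $O_0$, then $[T(f),B]=h[H,B]$ on $\cD$, whenever $B$ is a smooth element of $\gM(O_0)$ or $B=T(g)$ with $\supp g\subset O_0$.\fine
\end{itemize}
\end{definition}

These are the usual properties of the component $T_{00}$ of a conserved stress-energy tensor obeying polynomial energy bounds. They do not include essential selfadjointness. Only in Section \ref{sec:linear} shall we assume more, namely:
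\begin{itemize}
\item[(L1)] (\textbf{linear energy bounds}) for each compact $K$ there are $C,N$ such that
$\|T(f)\psi\|\le C\|f\|_{C^N}\|(1+H)\psi\|$ for $\supp f\subset K$ and $\psi\in\cD$;
\item[(L2)] $T$ is translation covariant and its two-point function is not a smooth function.
\end{itemize}
Under (L1), every $T(f)$ with real $f$ is essentially selfadjoint on $\cD$, by Nelson's commutator theorem \cite[Thm.~X.37]{RS2}. Property (L2) is automatic for a Lorentz covariant tensor field, by the K\"all\'en--Lehmann representation.

\begin{example}
{\bf (1)} The canonical energy density of the massive free scalar field has all these properties. It is a quadratic Wick polynomial, so (T2) holds \cite{DSW}. Schur's test on its one-particle kernel gives $\pm T(f)\le C\|f\|_{C^N}(1+H)$ for real $f$, and this bound for $f$ and $\partial_tf$ gives (L1). The commutation relations give (T3) for time-smeared Weyl operators, and it extends to $\gM(O_0)$ through the integrated form \eqref{eq:locham}. For box functions, $T(f)$ is bounded below by the quantum energy inequality \cite{FE}. For selfadjointness of such operators on curved spacetimes see \cite{San}.

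{\bf (2)} The same properties hold in the two-dimensional diffeomorphism covariant conformal nets, for instance in the minimal models. There $T(f)$ generates diffeomorphisms of the light rays, and both (L1) and semiboundedness follow from the energy inequality of \cite{FH05}.\fine
\end{example}

\subsection{The moment problem}

For real $f$ and a unit vector $\psi\in\cD$, the numbers $\langle\psi|T(f)^n\psi\rangle$ are the moments of at least one probability measure on $\bR$ \cite{DM}. The \textbf{moment problem} of $(T(f),\psi)$ is \textbf{determinate} if there is only one such measure, and \textbf{indeterminate} otherwise. For a probability measure $\mu$ with finite moments put
\[
\kappa_n(\mu):=\sup\Big\{|p(i)|\ :\ p\text{ a complex polynomial},\ \deg p\le n,\ \int|p|^2d\mu\le1\Big\}.
\]
We use three classical facts \cite{Sch}.
\begin{itemize}
\item[(M1)] The moment problem of $\mu$ is indeterminate if and only if $\sup_n\kappa_n(\mu)<\infty$.
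\item[(M2)] It is determinate if the moments $m_n$ satisfy \textbf{Carleman's condition} $\sum_nm_{2n}^{-1/2n}=\infty$.
\item[(M3)] It is determinate if $\supp\mu\subset[1,\infty)$ and $\sum_nm_n^{-1/2n}=\infty$.
\end{itemize}

\begin{proposition}\label{prop:basic}
Let $T$ be an energy density and $f$ a real test function.
\begin{itemize}
\item[{\bf (a)}] If $T(f)$ is essentially selfadjoint and $f$ has a plateau of height $h\neq0$, then $h^{-1}\overline{T(f)}$ is a local Hamiltonian.
\item[{\bf (b)}] If $T(f)$ is not essentially selfadjoint, then the moment problem of $(T(f),\psi)$ is indeterminate for every $\psi$ of bounded energy.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $A=h^{-1}\overline{T(f)}$ and let the plateau lie over $O_1$. Choose a double cone $O_0$ and $a>0$ such that the time translates of $O_0$ by less than $2a$ lie in $O_1$. For $B\in\gM(O_0)$ and $g\in C_c^\infty((-a,a))$ put $B_t=\int g(s)\alpha_{t+s}(B)\,ds$. For $|t|<a$ this is a smooth element of $\gM(O_1)$, so $[A,B_t]=[H,B_t]$ on the core $\cD$. The right-hand side is bounded. Hence $B_t$ preserves $D(A)$ and the identity holds there. It follows that $\langle e^{itA}\xi|B_te^{itA}\eta\rangle$ has zero derivative for $\xi,\eta\in D(A)$, that is, $B_t=\gamma_t(B_0)$. Letting $g$ tend to $\delta$ gives \eqref{eq:locham}.

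(b) This is the argument of \cite{BZ}. For $z=i$ or $z=-i$, the projection $Q$ onto $\ker(T(f)^\dagger-z)$ is nonzero. It is local by (T2), so $\eta:=Q\psi\neq0$. For every polynomial $p$ we have $\langle\eta|p(T(f))\psi\rangle=p(\bar z)\|\eta\|^2$. Thus $|p(\bar z)|\le C\|p(T(f))\psi\|$. Conjugating the coefficients of $p$ if necessary, we can apply (M1).
\end{proof}

\section{Heavy tails of local Hamiltonians}\label{sec:tails}

We first note that \eqref{eq:locham} cannot hold for all times.

\begin{lemma}\label{lem:escape}
Let $A$ be a local Hamiltonian and let $B\in\gM(O_0)$ not be a multiple of the identity. Then, for every stable state $\omega$, there is $t\in\bR$ with $\pi_\omega(\gamma_t(B)-\alpha_t(B))\psi_\omega\neq0$.
\end{lemma}

\begin{proof}
Otherwise $\gamma_t(B)=\alpha_t(B)$ for all $t$, by faithfulness. Enlarging $O$ so that it contains $O_0$, we get $\alpha_t(B)\in\gM(O)$ for all $t$. Let $O'$ be a double cone spacelike to $O$, and $X\in\gM(O')$. Then
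\[
\langle X^\dagger\Omega|e^{itH}B\Omega\rangle=\langle B^\dagger\Omega|e^{-itH}X\Omega\rangle .
\]
The two sides have spectra in $[0,\infty)$ and $(-\infty,0]$, so they are constant. As $\Omega$ is cyclic for $\gM(O')$, we obtain $B\Omega\in\ker H=\bC\Omega$. As $\Omega$ is separating for $\gM(O_0)$, the operator $B$ is a scalar, a contradiction.
\end{proof}

We need \textbf{Levinson's theorem} \cite[Ch.~VII~A]{Koo}: \emph{if $\nu$ is a nonzero finite complex measure on $\bR$ whose Fourier transform vanishes on an interval, then $\int_1^\infty\lambda^{-2}\log|\nu|([\lambda,\infty))\,d\lambda>-\infty$.}

\begin{theorem}\label{thm:tail}
Let $\mu$ be the distribution of a local Hamiltonian in a stable state.
\begin{itemize}
\item[{\bf (a)}] $\displaystyle\int_1^\infty\lambda^{-2}\log\mu([\lambda,\infty))\,d\lambda>-\infty$.
\item[{\bf (b)}] $\lambda^{-1}\log\mu([\lambda,\infty))\to0$ as $\lambda\to\infty$. In particular $\int e^{\epsilon\lambda}d\mu=\infty$ for every $\epsilon>0$.
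\item[{\bf (c)}] If $\mu$ has finite moments $m_n$, then $\sum_nm_{2n}^{-1/2n}<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We work in the GNS representation, omit $\pi_\omega$, and write $\psi$ for $\psi_\omega$. By normality, $A$ is represented by a selfadjoint operator, whose spectral measure we call $E$. Put $w(\lambda)=-\log\mu([\lambda,\infty))$. This is a nondecreasing function with values in $[0,\infty]$.

Fix a non-scalar $B\in\gM(O_0)$. By Lemma \ref{lem:escape} there are $c>0$ and a vector $\xi=E([-c,c])\xi$ such that the bounded continuous functions
\[
F(t)=\langle\gamma_t(B)\psi|\xi\rangle=\langle e^{-itA}\psi|B^\dagger e^{-itA}\xi\rangle,\qquad G(t)=\langle\alpha_t(B)\psi|\xi\rangle
\]
are different. By \eqref{eq:locham} they agree for $|t|<a$. Let $k\neq0$ be the Fourier transform of a function in $C_c^\infty((-1,1))$. It is entire, and rapidly decreasing on horizontal lines. The function
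\[
u(\lambda)=\int e^{-it\lambda}k(t)\big(F(t)-G(t)\big)\,dt
\]
is bounded, continuous and not identically zero.

We estimate $u(\lambda)$ for $\lambda>0$. By stability, $G$ extends holomorphically and boundedly to the strip $-\beta<\im t<0$. Moving the contour to $\im t=-\beta/2$ shows that the contribution of $G$ is $O(e^{-\beta\lambda/2})$. In $F$, write $\psi=\psi_1+\psi_2$ with $\psi_2=E([\lambda-c-2,\infty))\psi$. The part of $kF$ coming from $\psi_1$ has spectrum in $(-\infty,\lambda-1]$, so it does not contribute. The part coming from $\psi_2$ contributes at most $C\|\psi_2\|$. Hence
\begin{equation}\label{eq:ubound}
|u(\lambda)|\le C\big(e^{-w(\lambda-c-2)/2}+e^{-\beta\lambda/2}\big),\qquad\lambda>0 .
\end{equation}

Take $0\neq\theta\in C_c^\infty((-a/2,a/2))$ and put $\varphi(\lambda)=\int e^{-is\lambda}\theta(s)ds$. Then $\nu=\varphi u\,d\lambda$ is a finite measure, and it is nonzero because $\varphi$ has isolated zeros. Its Fourier transform is $2\pi\,\theta*\big(k(F-G)\big)$, which vanishes on $(-a/2,a/2)$. Since $\varphi$ is integrable and the right-hand side of \eqref{eq:ubound} is nonincreasing, $|\nu|([\lambda,\infty))$ also obeys the bound \eqref{eq:ubound}. Levinson's theorem gives
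\[
\int_1^\infty\frac{\min\{w(\lambda),\beta\lambda\}}{\lambda^2}\,d\lambda<\infty .
\]
If $w(\lambda_0)\ge\beta\lambda_0$, the interval $[\lambda_0,2\lambda_0]$ contributes at least $\beta/2$ to this integral. Therefore $w(\lambda)<\beta\lambda$ for all large $\lambda$, and (a) follows.

(b) By monotonicity, $w(\lambda)/\lambda\le\int_\lambda^\infty w(s)s^{-2}ds\to0$.

(c) The numbers $r_n=m_{2n}^{1/2n}$ are positive and nondecreasing. Chebyshev's inequality gives $w(\lambda)\ge2n$ for $\lambda\ge er_n$. Thus $w(\lambda)\geq2\,\#\{n\ge1:er_n\le\lambda\}$, and
$\frac2e\sum_nr_n^{-1}\le\int_{er_1}^\infty w(\lambda)\lambda^{-2}d\lambda<\infty$.
\end{proof}

\begin{remark}
{\bf (1)} The theorem contains an uncertainty principle: no nonzero vector is analytic both for $H$ and for a local Hamiltonian. It also shows that the energy of a bounded region never has a Boltzmann tail, at any temperature.

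{\bf (2)} The localization of $A$ is essential. In two-dimensional conformal theories, a Gaussian smearing function gives a shifted Gamma distribution \cite{FFR10}, whose tail is exponential.\fine
\end{remark}

The next statement needs no selfadjointness, and its second part reaches test functions without a plateau.

\begin{corollary}\label{cor:carleman}
Let $T$ be an energy density and let $f$ have a plateau of nonzero height.
\begin{itemize}
\item[{\bf (a)}] $\sum_n\|T(f)^n\Omega\|^{-1/n}<\infty$.
\item[{\bf (b)}] Let $g$ be any real test function. For almost every $s\in\bR$, every solution $\mu$ of the moment problem of $(T(g+sf),\Omega)$ satisfies $\int e^{\epsilon|\lambda|}d\mu=\infty$ for all $\epsilon>0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) If the series diverged, the moment problem would be determinate by (M2). By Proposition \ref{prop:basic}, a nonzero multiple of $\overline{T(f)}$ would then be a local Hamiltonian. This contradicts Theorem \ref{thm:tail}(c).

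(b) Otherwise there are a constant $C$ and a set $S$ of positive measure such that $\|T(g+sf)^n\Omega\|\le C^nn!$ for all $n$ and all $s\in S$. For a unit vector $\eta$, the function $s\mapsto\langle\eta|T(g+sf)^n\Omega\rangle$ is a polynomial, and the coefficient of $s^n$ is $\langle\eta|T(f)^n\Omega\rangle$. By P\'olya's inequality \cite{BE}, the supremum over $S$ of the modulus of a monic polynomial of degree $n$ is at least $(|S|/4)^n$. Hence $\|T(f)^n\Omega\|\le(4C/|S|)^nn!$, contradicting (a).
\end{proof}

\section{The notion of exponential type and its relation with the moment problem}\label{sec:type}

Lower bounds such as \eqref{eq:tail}, even on both tails, do not imply indeterminacy, because the measure might live on a very sparse set. Krein's criterion is of no use either, since we do not know that the measure has a density. The appropriate notion is the following.

\begin{definition}
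Let $\mu$ be a finite positive measure on $\bR$ and $1<p\le\infty$. Its \textbf{type} $\mathsf T_p(\mu)$ is the supremum of the numbers $b$ for which there is a nonzero $u\in L^p(\mu)$ with
$\int e^{it\lambda}u(\lambda)\,d\mu(\lambda)=0$ for $|t|\le b$. It is $0$ if there is no such $b$.\fine
\end{definition}

The type does not decrease if $\mu$ is increased, and it does not change if $\mu$ is multiplied by a function bounded above and below by positive constants.

A \textbf{$\mu$-weight} is a lower semicontinuous function $W:\bR\to[1,\infty]$ which tends to $\infty$ at $\pm\infty$ and satisfies $\int Wd\mu<\infty$. A discrete set $\Lambda\subset\bR$ is \textbf{$\delta$-uniform} if there is a partition of $\bR$ into consecutive bounded intervals $I_n$, $n\in\mathbb Z$, such that
\begin{equation}\label{eq:uniform}
|I_n|\to\infty,\qquad\frac{\Delta_n}{|I_n|}\to\delta\quad(n\to\pm\infty),\qquad
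\sum_n\frac{|I_n|^2}{d_n}<\infty,\qquad\sum_n\frac{\Delta_n^2\log|I_n|-E_n}{d_n}<\infty .
\end{equation}
Here $\Delta_n=\#(\Lambda\cap I_n)$, $d_n=1+\operatorname{dist}(0,I_n)^2$, and $E_n$ is the sum of $\log|\lambda-\lambda'|$ over the ordered pairs of distinct points of $\Lambda\cap I_n$.

\begin{theorem}[Poltoratski \cite{Pol}]\label{thm:pol}
Let $1<p\le\infty$ and $b>0$. Then $\mathsf T_p(\mu)\ge b$ if and only if, for every $\mu$-weight $W$ and every $0<\delta<b/\pi$, there is a $\delta$-uniform set $\Lambda\subset\supp\mu$ with
\begin{equation}\label{eq:logsum}
\sum_{\lambda\in\Lambda}\frac{\log W(\lambda)}{1+\lambda^2}<\infty .
\end{equation}
\end{theorem}

In particular the type does not depend on $p$, and we write $\mathsf T(\mu)$. What matters for us is that this criterion treats the two half-lines separately. Let $\varrho$ be the measure $\langle\lambda\rangle^{-2}d\lambda$.

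\begin{lemma}\label{lem:glue}
Let $b,c>0$. If $\mu+\varrho|_{(-\infty,c]}$ and $\mu+\varrho|_{[-c,\infty)}$ both have type at least $b$, then $\mathsf T(\mu)\ge b$.
\end{lemma}

\begin{proof}
Let $W$ be a $\mu$-weight and $0<\delta<b/\pi$. Define $W_+=W$ on $(c,\infty)$ and $W_+=\min\{W,1+|\lambda|^{1/2}\}$ on $(-\infty,c]$. This is a weight for the first measure, whose support agrees with $\supp\mu$ on $(c,\infty)$. Theorem \ref{thm:pol} provides a $\delta$-uniform set $\Lambda_+$ for this measure and this weight. The second measure provides $\Lambda_-$ in the same way.

Keep those intervals of the partition of $\Lambda_+$ which lie in $(c,\infty)$, and those intervals of the partition of $\Lambda_-$ which lie in $(-\infty,-c)$, together with the points they contain. Complete the partition by one interval containing no points. The resulting set lies in $\supp\mu$ and satisfies \eqref{eq:uniform} and \eqref{eq:logsum} for $W$. Apply Theorem \ref{thm:pol} again.
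\end{proof}

\begin{lemma}\label{lem:typeindet}
Let $\mu$ be a probability measure and $0<b<\mathsf T(\mu)$. There is a continuum of probability measures $\mu'$ with $\frac12\mu\le\mu'\le\frac32\mu$ whose characteristic functions agree with that of $\mu$ on $[-b,b]$. If $\mu$ has finite moments, all of them have the same moments as $\mu$.
\end{lemma}

\begin{proof}
Take $u\in L^\infty(\mu)$ as in the definition of $\mathsf T_\infty(\mu)$. Since $[-b,b]$ is symmetric, its real and imaginary parts have the same property. So we may assume that $u$ is real and $|u|\le1/2$. The measures $(1+su)\mu$, $|s|\le1$, are as required. The moments are given by the derivatives of the characteristic function at $0$.
\end{proof}

\section{Indeterminacy of the moment problem for the energy density}\label{sec:indet}

We now show that the upper tail of a local Hamiltonian is not only heavy, but also rich enough to carry a positive type.

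\begin{proposition}\label{prop:onesided}
Let $A$ be a local Hamiltonian, with $a$ as in \eqref{eq:locham}, and let $\mu$ be its distribution in a vector $\psi$ of bounded energy. Then $\mathsf T\big(\mu+\varrho|_{(-\infty,c]}\big)\ge a$ for some $c>0$.
\end{proposition}

\begin{proof}
Smearing in time a non-scalar operator localized well inside $O_0$, we find a smooth non-scalar $B\in\gM(O_0)$. By \eqref{eq:locham},
\[
Be^{itA}\psi=e^{itA}\alpha_{-t}(B)\psi\qquad\text{for }|t|<a .
\]
By Lemma \ref{lem:escape}, this identity fails for some $t\in\bR$. So there is a vector $\xi$ with compact spectral support with respect to $A$ such that
\[
F(t)=\langle B^\dagger\xi|e^{itA}\psi\rangle,\qquad R(t)=\langle e^{-itA}\xi|e^{-itH}Be^{itH}\psi\rangle
\]
agree for $|t|<a$ but not for all $t$.

By the spectral theorem, $F(t)=\int e^{it\lambda}v\,d\mu$ for some $v\in L^2(\mu)$. The function $R$ is bounded together with all its derivatives. Its spectrum lies in some half-line $(-\infty,c]$, because $H\ge0$ while $\xi$ and $\psi$ have compact spectral supports for $A$ and $H$ respectively. The function $(1+it)^{-1}=\int_{-\infty}^0e^{it\lambda}e^\lambda d\lambda$ has spectrum in $(-\infty,0]$. Hence $R(t)/(1+it)$ has spectrum in $(-\infty,c]$, and it belongs to all Sobolev spaces. Therefore
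\[
R(t)=(1+it)\int_{-\infty}^ce^{it\lambda}s(\lambda)\,d\lambda,\qquad\text{with }\langle\lambda\rangle^5s\in L^2 .
\]
On $C^1$ functions that are bounded together with their derivative, define
\[
\ell(\varphi)=\int\varphi v\,d\mu-\int_{-\infty}^c(\varphi+\varphi')s\,d\lambda .
\]
Then $\ell(e^{it\,\cdot})=F(t)-R(t)$ vanishes for $|t|<a$, but not for all $t$. Lemma \ref{lem:division} in the Appendix shows that the existence of such a functional implies the assertion.
\end{proof}

\begin{theorem}\label{thm:indet}
Let $T$ be an energy density. Let $f$ be a real test function with a plateau of positive height and a plateau of negative height. Let $\psi$ be the vacuum, or any unit vector of bounded energy.
\begin{itemize}
\item[{\bf (a)}] The moment problem of $(T(f),\psi)$ is indeterminate.
\item[{\bf (b)}] If $T(f)$ is essentially selfadjoint, its distribution $\mu$ in $\psi$ has positive type. Hence there are $b>0$ and a continuum of probability measures between $\frac12\mu$ and $\frac32\mu$ which share with $\mu$ all moments, and even the characteristic function on $[-b,b]$.
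\item[{\bf (c)}] Test functions of this kind are dense in the real space $C_c^\infty(\bR^d)$.
\end{itemize}
\end{theorem}

\begin{proof}
(b) Let $h_+>0>h_-$ be the two heights. By Proposition \ref{prop:basic}(a), both $h_+^{-1}\overline{T(f)}$ and $h_-^{-1}\overline{T(f)}$ are local Hamiltonians. Apply Proposition \ref{prop:onesided} to each of them and undo the rescaling, which in the second case includes a reflection. Rescaling changes $\varrho$ into a comparable measure. We find $b',c>0$ such that $\mu+\varrho|_{(-\infty,c]}$ and $\mu+\varrho|_{[-c,\infty)}$ have type at least $b'$. Lemma \ref{lem:glue} gives $\mathsf T(\mu)\ge b'$, and Lemma \ref{lem:typeindet} gives the rest.

(a) If $T(f)$ is essentially selfadjoint, use (b). If it is not, use Proposition \ref{prop:basic}(b).

(c) Given a real $g$, choose box functions $f_+,f_-$ whose supports are far spacelike separated from each other and from $\supp g$. Then $g+\epsilon(f_+-f_-)$ has plateaus of heights $\pm\epsilon$.
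\end{proof}

\begin{remark}
Suppose (L1) holds. Then $T(f)$ is essentially selfadjoint on every dense subspace of $\cD$ invariant under $e^{itH}$, since such a subspace is a core for $H$. This applies to the GNS domain of the vacuum for a $*$-algebra of Wightman fields containing $T$. By \cite{DM}, there is then exactly one \emph{consistent family} of measures solving the moment problems of $T(f)$ in the deformed states $\omega(b^*\cdot b)$. Theorem \ref{thm:indet} shows that these consistency conditions are really needed in order to recover the distribution of a basic observable. Its own vacuum moments do not suffice.\fine
\end{remark}

\section{The energy of a single box under linear energy bounds}\label{sec:linear}

In this section $T$ is an energy density satisfying (L1). We write $\mu_f$ for the vacuum distribution of the selfadjoint operator $\overline{T(f)}$. By (T1) and (L1), the vectors $T(f)^n\Omega$ depend continuously on the test function $f$.

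\subsection{Optimality of the bound on the moments}

\begin{theorem}\label{thm:sharp}
Let $M_n>0$, $M_0=1$, and suppose that $M_n/n!$ is log-convex. The following are equivalent.
\begin{itemize}
\item[(i)] There are a box function $f$ and a constant $D$ with $\|T(f)^n\Omega\|\le D^nM_n$ for all $n$.
\item[(ii)] $\sum_nM_n^{-1/n}<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{cor:carleman}(a) shows that (i) implies (ii). Assume (ii). The sequence $M_n$ is log-convex, so $a_j:=4M_j/M_{j+1}$ is nonincreasing, and it is summable because $M_{n-1}/M_n\le M_n^{-1/n}$. Replacing $M_n$ by $L^nM_n$ with $L$ large, we may assume that $\sum_ja_j$ is as small as we like and that $M_n\ge1$.

Let $u$ be the infinite convolution of the probability densities $a_j^{-1}1_{[0,a_j]}$. By \cite[Thm.~1.3.5]{Hor}, $u$ is a smooth probability density supported in $[0,\sum_ja_j]$, and
\[
\|u^{(j)}\|_{L^1}\le2^j(a_0\cdots a_{j-1})^{-1}=2^{-j}M_j .
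\]
Convolving a fixed box function with $u$ in time, we obtain a box function $f$ with $\|\partial_t^jf\|_{C^N}\le C\,2^{-j}M_j$. By (T1),
$(1+H)^kT(f)=\sum_j\binom kjT((i\partial_t)^jf)(1+H)^{k-j}$.
So by (L1) the numbers $x_{n,k}=\|(1+H)^kT(f)^n\Omega\|$ satisfy
\[
x_{n+1,k}\le C_1\sum_{j=0}^k\binom kj2^{-j}M_j\,x_{n,k-j+1},\qquad x_{0,k}=1 .
\]
Log-convexity of $M_n/n!$ gives $\binom{j+l}jM_jM_l\le M_{j+l}$. With $l=n+1+k-j$, this yields $\binom kjM_jM_{n+1+k-j}\le M_{n+1+k}$. Induction on $n$ now gives $x_{n,k}\le(2C_1)^nM_{n+k}$. Take $k=0$.
\end{proof}

For instance, $M_n=(n!)^s$ with $s>1$ gives box functions with $\mu_f(\{|\lambda|\ge x\})\le Ce^{-\epsilon x^{1/s}}$ for some $\epsilon>0$. Thus every stretched exponential decay can be achieved, while exponential decay cannot.

\subsection{Determinate and indeterminate boxes}

\begin{theorem}\label{thm:box}
Let $T$ be an energy density satisfying {\rm (L1)}.
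\begin{itemize}
\item[{\bf (a)}] If $T(f)$ is bounded below for every box function $f$, then there is a box function whose vacuum moment problem is determinate.
\item[{\bf (b)}] If {\rm (L2)} holds, then there is a nonnegative test function with a plateau of height $1$ whose vacuum moment problem is indeterminate.
\end{itemize}
\end{theorem}

Part (b) adapts a classical way of producing indeterminate sequences: one makes each even moment in turn very large, while hardly changing what has already been arranged. We need two lemmas. Fix a box function $f$ with a plateau over a double cone $O_0$ on whose closure $f>0$. Let $N$ be the integer given by (L1) for $K=\supp f$.

\begin{lemma}\label{lem:blowup}
Assume {\rm (L1)} and {\rm (L2)}. There is an integer $M$ with the following property. Let $n\ge2M+2$, and let $f'$ be a real test function with a plateau of height $1$ over a double cone $O'\subset O_0$. Then there are real $g_j\in C_c^\infty(O')$ such that $g_j\to0$ in $C^{n-2M-2}$ and $\|T(f'+g_j)^n\Omega\|\to\infty$.
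\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $\mu_j\to\mu$ weakly, where all these probability measures have finite moments and $\mu$ has infinite support. If $\int\lambda^{2n}d\mu_j\to\infty$, then $\limsup_j\kappa_n(\mu_j)\le\kappa_{n-1}(\mu)$.
\end{lemma}

\begin{proof}
Let $\deg p_j\le n$ and $\int|p_j|^2d\mu_j\le1$. For a suitable continuous cutoff $0\le\chi\le1$ of compact support, $\int\chi|p|^2d\mu$ is a positive definite form on polynomials of degree at most $n$. It is the limit of the corresponding forms for $\mu_j$. So the coefficients of the $p_j$ are bounded. Every limit point $p$ satisfies $\int|p|^2d\mu\le1$, as one sees by letting $\chi$ increase to $1$. If $\deg p=n$, then along a subsequence $|p_j(\lambda)|\ge\epsilon|\lambda|^n$ outside a fixed interval, and $\int\lambda^{2n}d\mu_j$ stays bounded. This is excluded. Hence $\deg p\le n-1$ and $|p(i)|\le\kappa_{n-1}(\mu)$.
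\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
(a) Take $f$ from Theorem \ref{thm:sharp} with $M_n=(n!)^2$. After a translation, $\mu_f$ is supported in $[1,\infty)$ and its moments are at most $C^n(n!)^2$. Apply (M3).

(b) Let $f$ and $O_0$ be as fixed above. Choose double cones $O_*$ and $O_n$, $n\ge1$, in $O_0$ whose closures are mutually spacelike, with $O_*$ at a positive spacelike distance from all the others. Put $n_0=2M+2+N$ and $f_{n_0}=f$. By Theorem \ref{thm:tail}, $\mu_f$ has infinite support, so we can choose a finite $C_0>\kappa_{n_0}(\mu_f)$. For $n>n_0$ we construct $f_n=f_{n-1}+g_n$, with real $g_n\in C_c^\infty(O_n)$, such that
\begin{equation}\label{eq:induct}
\|g_n\|_{C^{n-2M-2}}\le2^{-n}\inf_{O_0}f,\qquad\kappa_n(\mu_{f_n})<C_0 .
\end{equation}
The function $f_{n-1}$ has a plateau of height $1$ over $O_n$. Lemma \ref{lem:blowup} provides a sequence $g_{(j)}\in C_c^\infty(O_n)$, which tends to $0$ in $C^{n-2M-2}$ and hence in $C^N$. By (L1), $T(f_{n-1}+g_{(j)})\to T(f_{n-1})$ on the common core $\cD$. This implies strong resolvent convergence, and so weak convergence of the vacuum distributions. The limit has infinite support by Theorem \ref{thm:tail}. By Lemma \ref{lem:kappa} and $\kappa_{n-1}(\mu_{f_{n-1}})<C_0$, the choice $g_n=g_{(j)}$ satisfies \eqref{eq:induct} for large $j$.

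The $f_n$ converge in $C^\infty$ to a nonnegative test function $f_\infty$ with a plateau of height $1$ over $O_*$. For every polynomial $p$ and all large $n$ we have $|p(i)|\le C_0\|p(T(f_n))\Omega\|$. In the limit, $|p(i)|\le C_0\|p(T(f_\infty))\Omega\|$, and (M1) applies.
\end{proof}

\begin{remark}
Part (a) explains why two signs are needed in Theorem \ref{thm:indet}: a measure on a half-line can violate Carleman's condition and still be determinate. The fourth power of a Gaussian variable is such a case, by (M3); see \cite{Berg}. It is listed as indeterminate in \cite{DM}, but Krein's criterion does not apply to a density that vanishes on a half-line. The example of the third power given there is not affected.\fine
\end{remark}

\section{Conclusions and open problems}\label{sec:concl}

\subsection{Summary}

Heavy tails of local energy fluctuations are not a feature of free fields. They follow from locality and positivity of the energy, for every observable that generates the dynamics in a smaller region (Theorem \ref{thm:tail}). Under linear energy bounds, the resulting restriction on the vacuum moments cannot be improved (Theorem \ref{thm:sharp}).

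The question of \cite{DM} on the stress-energy tensor has a positive answer in every theory with an energy density in the sense of Definition \ref{def:T}. The vacuum moments never determine the distribution of the energy difference between two boxes, even when this observable is essentially selfadjoint (Theorem \ref{thm:indet}). For the energy of a single box the answer depends on the smearing function (Theorem \ref{thm:box}).

\subsection{Open issues}

Our method needs a region in which the observable acts as a time translation. It therefore does not decide the moment problem for the averages along a single worldline considered in \cite{FFR12}, nor for higher Wick powers. It does not apply to the momentum in a box either, since the generator of a spatial translation is not semibounded. Finally, \eqref{eq:tail} is a bound common to all test functions with a plateau of positive height. The computations of \cite{FF15,FF20} suggest that, for a given test function, the precise tail is governed by the decay of its Fourier transform. The proof of Theorem \ref{thm:sharp} gives upper bounds of this kind. Matching lower bounds in interacting theories remain to be found.

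\appendix
\section{Appendix: proof of some propositions}

\begin{lemma}\label{lem:division}
Let $\mu$ be a finite positive measure, $v\in L^2(\mu)$, $c\in\bR$, $\langle\lambda\rangle^5s\in L^2((-\infty,c])$, and
\[
\ell(\varphi)=\int\varphi v\,d\mu-\int_{-\infty}^c(\varphi+\varphi')s\,d\lambda .
\]
If $\ell(e^{it\,\cdot})$ vanishes for $|t|<a$ but not for all real $t$, then $\tilde\mu:=\mu+\varrho|_{(-\infty,c]}$ has type at least $a$.
\end{lemma}

\begin{proof}
Let $\cE$ be the linear span of the functions $e^{it\lambda}$ with $|t|<a$. We must show that $\cE$ is not dense in $L^2(\tilde\mu)$. Put
\[
\mathcal N(\varphi)^2=\int|\varphi|^2d\mu+\int_{-\infty}^c\big(|\varphi|^2+|\varphi'|^2\big)\langle\lambda\rangle^{-10}d\lambda ,
\]
so that $|\ell(\varphi)|\le C\mathcal N(\varphi)$.

\emph{Step 1: a bound in a strip.} The function $\Gamma(z)=\ell((\cdot-z)^{-1})$ is holomorphic off the real axis, and bounded for $|\im z|\ge1/2$. In the two half-planes it is, up to constant factors, the Laplace transform of the restriction of $\ell(e^{it\,\cdot})$ to $t<0$ and to $t>0$. So it is not identically zero in at least one of them. We assume that this is the upper half-plane, the other case being symmetric. Being bounded and nonzero on $\im z>1/2$, it satisfies
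\begin{equation}\label{eq:logint}
\int\frac{\big|\log|\Gamma(x+i)|\big|}{1+x^2}\,dx<\infty .
\end{equation}
The identity
\[
\frac{e^{it\lambda}-e^{itz}}{\lambda-z}=i\int_0^te^{ir\lambda}e^{i(t-r)z}dr
\]
shows that $\ell$ annihilates $(\varphi-\varphi(z))/(\cdot-z)$ for every $\varphi\in\cE$. For $z=x+i$ this gives
\[
|\varphi(x+i)\,\Gamma(x+i)|=\Big|\ell\Big(\frac{\varphi}{\cdot-x-i}\Big)\Big|\le C\mathcal N(\varphi).
\]
Let $\mathcal N(\varphi)=1$. By \eqref{eq:logint}, $\int\log^+|\varphi(u+i)|\langle u\rangle^{-2}du\le C$, with $C$ independent of $\varphi$. The function $\varphi(z)e^{-iaz}$ is bounded on the half-plane $\im z\le1$. So the Poisson inequality gives, for $y<1$,
\[
\log|\varphi(x+iy)|\le a(1-y)+\frac1\pi\int\frac{(1-y)\log^+|\varphi(u+i)|}{(u-x)^2+(1-y)^2}\,du .
\]
For $|y|\le1/2$ the kernel is at most $C\langle x\rangle^2\langle u\rangle^{-2}$. By homogeneity we conclude that
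\begin{equation}\label{eq:strip}
|\varphi(x+iy)|\le e^{C\langle x\rangle^2}\mathcal N(\varphi),\qquad\varphi\in\cE,\quad|y|\le1/2 .
\end{equation}

\emph{Step 2: removing the derivative.} Divide $(-\infty,c]$ into intervals $I$ of length $1/4$, with centres $x_I$. Let $p$ be the Taylor polynomial of $\varphi$ at $x_I$ of degree $n\geq1$. By \eqref{eq:strip} and Cauchy's estimates on the disc of radius $1/2$,
\[
|\varphi-p|+|\varphi'-p'|\le C\,2^{-n}e^{C\langle x_I\rangle^2}\mathcal N(\varphi)\qquad\text{on }I .
\]
Markov's inequality in $L^2$ \cite{BE} states that $\|p'\|_{L^2(I)}\le Cn^2\|p\|_{L^2(I)}$. Hence
\[
\|\varphi'\|_{L^2(I)}\le Cn^2\|\varphi\|_{L^2(I)}+Cn^22^{-n}e^{C\langle x_I\rangle^2}\mathcal N(\varphi).
\]
Choose $n=\lceil L\langle x_I\rangle^2\rceil$. As $L\to\infty$, the coefficient of $\mathcal N(\varphi)$ tends to zero uniformly in $I$. Square the inequality, multiply by $\langle x_I\rangle^{-10}$ and sum over $I$. For large $L$ we get
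\[
\int_{-\infty}^c|\varphi'|^2\langle\lambda\rangle^{-10}d\lambda\le C_L\int_{-\infty}^c|\varphi|^2\langle\lambda\rangle^{-2}d\lambda+\tfrac12\mathcal N(\varphi)^2 .
\]
Therefore $\mathcal N(\varphi)\le C\|\varphi\|_{L^2(\tilde\mu)}$ for all $\varphi\in\cE$.

\emph{Step 3: conclusion.} By Step 2 and \eqref{eq:strip}, a sequence in $\cE$ which converges in $L^2(\tilde\mu)$ converges locally uniformly in the strip $|\im z|<1/2$. So every element of the closure of $\cE$ agrees with a real analytic function Lebesgue almost everywhere on $(-\infty,c]$. The indicator function of $[c-1,c]$ does not, so $\cE$ is not dense.
\end{proof}

\noindent{\bf Proof of Lemma \ref{lem:blowup}.}
By translation covariance and the Bochner--Schwartz theorem,
$\|H^mT(g)\Omega\|^2=\int p_0^{2m}|\hat g(p)|^2d\rho(p)$,
where $\rho$ is a positive tempered measure on the closed forward cone. By (L2), $\rho$ is not rapidly decreasing. So there are an integer $N_1\ge0$ and points $q_j\to\infty$ such that the unit ball around $q_j$ has $\rho$-measure at least $|q_j|^{-2N_1}$. We put $M=N+N_1$.

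Let $0\neq g_0\ge0$ be smooth with small support in $O'$, so that $|\hat g_0|$ is bounded below on the unit ball. Multiply $g_0$ by a plane wave so as to translate its Fourier transform by $q_j$. The resulting functions $e_j\in C_c^\infty(O')$ satisfy, for fixed $m$ and $r$ and large $j$,
\begin{equation}\label{eq:rough}
\|H^mT(e_j)\Omega\|\ge\epsilon|q_j|^{m-N_1},\qquad\|e_j\|_{C^r}\le C|q_j|^r .
\end{equation}

Put $k=n-2M-2$ and $A=T(f')$, and suppose that the lemma fails. Then $\|T(f'+g)^n\Omega\|$ is bounded as the real function $g\in C_c^\infty(O')$ varies in some $C^k$-ball around $0$. By H\"older's inequality for the moments, the same is true with $n$ replaced by any $l\le n$. The vector $T(f'+sg)^l\Omega$ is a polynomial in $s$, so its derivative at $s=0$ is bounded as well:
\[
\Big\|\sum_{r=0}^{l-1}A^rT(g)A^{l-1-r}\Omega\Big\|\le C\|g\|_{C^k},\qquad1\le l\le n .
\]
By linearity this holds for all complex $g\in C_c^\infty(O')$. Write $g^{[r]}=(i\partial_t)^rg$. By (T1) and (T3), $[A,T(g)]=T(g^{[1]})$. Moving all powers of $A$ to the right, the sum becomes $\sum_{m=0}^{l-1}\binom lmT(g^{[l-1-m]})A^m\Omega$. Replace $g$ by $g^{[n-l]}$ and put $y_m=T(g^{[n-1-m]})A^m\Omega$. We obtain
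\[
\Big\|\sum_{m=0}^{l-1}\binom lmy_m\Big\|\le C\|g\|_{C^{k+M}},\qquad l=n-M,\dots,n .
\]
For these $l$ we have $l-1\ge M$. For $m>M$, (L1) gives $\|y_m\|\le C\|g\|_{C^{n-2-M+N}}=C\|g\|_{C^{n-2-N_1}}$. Also $k+M\le n-2-N_1$. Hence
\[
\Big\|\sum_{m=0}^{M}\binom lmy_m\Big\|\le C\|g\|_{C^{n-2-N_1}},\qquad l=n-M,\dots,n .
\]
The matrix $\big(\binom lm\big)$ of this system is invertible, because the $\binom lm$, $0\le m\le M$, form a basis of the polynomials in $l$ of degree at most $M$. Solving for $y_0=H^{n-1}T(g)\Omega$ gives
\[
\|H^{n-1}T(g)\Omega\|\le C\|g\|_{C^{n-2-N_1}} .
\]
For $g=e_j$ and $j\to\infty$, this contradicts \eqref{eq:rough}.\hfill$\Box$

\end{document}
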